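\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}

\begin{document}
\title{Magnetic Modular Forms and Catalan Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li and Neururer, conjectured by Broadhurst and Zudilin, that the $n$th Fourier coefficient of a certain meromorphic modular form of weight 4 is divisible by $n$. In a suitable coordinate, the anti-derivative of this form is a power series whose coefficients are Catalan numbers times squares of binomial coefficients. The proof uses only classical identities for theta functions and hypergeometric series. The same method applies to $\Delta/E_4^2$ and $E_4\Delta/E_6^2$.
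\end{abstract}

\maketitle

\section{Introduction.}
For $z$ in the upper half-plane, put $q := e^{2\pi i z}$ and $D := q\frac{d}{dq}$. We call a series $\sum_{n \ge 1} a(n)q^n$ with integer coefficients \emph{magnetic} if
\begin{equation}
\label{eq:mag}
a(n)/n \in \Zb \quad \text{for every } n \ge 1.
\end{equation}
Equivalently, the series lies in $D(\Zb[[q]])$. By the chain rule, $L'(w)\,Dw$ is magnetic whenever $L \in \Zb[[X]]$ and $w \in q\Zb[[q]]$. So one can try to prove \eqref{eq:mag} by finding a coordinate $w$ in which the anti-derivative is explicit.

The name comes from a double integral in Ausserlechner's work on Hall plates. Broadhurst and Zudilin \cite{BZ} found a differential equation for that integral. Up to normalization, its inhomogeneous term is the weight 4 meromorphic modular form
\begin{equation}
\label{eq:phi}
\begin{split}
\phi(z) &:= \eta(2z)^4\eta(4z)^4\, \frac{1 - 96x^2 + 256x^4}{(1 + 16x^2)^2} \\
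&= \sum_{n \ge 1} a(n)q^n = q - 132q^3 + 5630q^5 - 189672q^7 + O(q^9),
\end{split}
\end{equation}
where $\eta(z) := q^{1/24}\prod_{n \ge 1}(1 - q^n)$ and
\begin{equation}
\label{eq:x}
x := \frac{\eta(2z)^4\eta(8z)^8}{\eta(4z)^{12}} \in q\Zb[[q]].
\end{equation}
Our normalization follows \cite{LN}, where $x^2$ is written $\psi(2z)$. The following statement is Conjecture 1 of \cite{BZ}, and it was proved by Li and Neururer.

\begin{thm}[\cite{LN}]
\label{thm:main}
The form $\phi$ is magnetic.
\end{thm}

Li and Neururer identify $\phi$ with the Borcherds lift of a vector-valued form of weight $5/2$, construct an integral basis for the space of such forms, and let Hecke operators act on it. Half-integral weight also underlies the extensions to other forms by Pa\c{s}ol and Zudilin \cite{PZ}, L\"obrich and Schwagenscheidt \cite{LS}, and Zhang \cite{Zhang}. A second approach to congruences for meromorphic forms, which leaves out some primes, goes through $p$-adic cohomology; see Allen, Long and Saad \cite{ALS} and Bordignon \cite{Bordignon}.

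We avoid both theories by writing down the anti-derivative of $\phi$. Recall that the Catalan numbers
$$
C_m := \frac{1}{m+1}\binom{2m}{m} = \binom{2m}{m} - \binom{2m}{m+1}
$$
are integers.

\begin{thm}
\label{thm:formula}
Let $w := x(1 - 16x^2)/(1 + 16x^2)^2$. Then
\begin{equation}
\label{eq:formula}
\sum_{n \ge 1} \frac{a(n)}{n}\, q^n = \sum_{n \ge 0} \binom{2n}{n}^2 C_{2n}\, w^{2n+1}.
\end{equation}
\end{thm}

By \eqref{eq:x} we have $w \in q\Zb[[q]]$, so the right side of \eqref{eq:formula} lies in $\Zb[[q]]$. Hence Theorem \ref{thm:formula} implies Theorem \ref{thm:main}.

Li and Neururer also showed that $64\Delta/E_4^2$ is magnetic \cite[Theorem 1.5]{LN}. Here $E_4$ and $E_6$ are the Eisenstein series of level 1 with constant term 1, and $\Delta = (E_4^3 - E_6^2)/1728$. With a separate analysis of the primes 2 and 3, Pa\c{s}ol and Zudilin removed the factor 64 and added a second example. Our method gives their result too, with no case distinction between primes.

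\begin{thm}[{\cite[Theorem 1]{PZ}}]
\label{thm:level1}
The forms $\Delta/E_4^2$ and $E_4\Delta/E_6^2$ are magnetic.
\end{thm}

Moving arithmetic information between the expansions of one differential in $q$ and in a modular function is an old device; see Beukers \cite{Beukers}. The elliptic modulus $4x$ and Jacobi's formulas for it are used in \cite{BZ} to arrive at $\phi$. Hypergeometric functions also appear in connection with magnetic forms in \cite{Zhang}, and in the work of Shvets \cite{Shvets}, who settles three other forms of level 2. What we add is the identity \eqref{eq:formula}, which we have not seen elsewhere.

Our argument bypasses the results of \cite{LN} on forms of weight $5/2$ and does not reprove them. Those results have further consequences, namely a congruence for $a(p)$ modulo $p^3$ and a family of magnetic forms $\phi_d$ with poles at other CM points.

\begin{question}
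Do the anti-derivatives of the other forms $\phi_d$ have expansions whose integrality is as visible as in \eqref{eq:formula}?
\end{question}

Section \ref{sec:prelim} states the classical identities that we need. Section \ref{sec:proofs} contains the proofs of Theorems \ref{thm:formula} and \ref{thm:level1}, followed by the first few terms of \eqref{eq:formula}.

\section{Preliminaries.}
\label{sec:prelim}
All identities below hold near the origin, and we use them as identities of power series. A fractional power of a series with constant term 1 is taken to have constant term 1. We abbreviate Gauss's series ${}_2F_1$ to $F$.

\subsection{Theta Functions.}
Jacobi's theta constants with nome $q^2$ have the product expansions
\begin{equation}
\label{eq:theta}
\theta_2 = \frac{2\eta(8z)^2}{\eta(4z)}, \qquad
\theta_3 = \frac{\eta(4z)^5}{\eta(2z)^2\eta(8z)^2}, \qquad
\theta_4 = \frac{\eta(2z)^2}{\eta(4z)}.
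\end{equation}
The elliptic modulus $k := \theta_2^2/\theta_3^2$ therefore equals $4x$. It satisfies Jacobi's formulas
\begin{equation}
\label{eq:jacobi}
F(\tfrac12, \tfrac12; 1; k^2) = \theta_3^2, \qquad Dk = k\,\theta_4^4.
\end{equation}
For \eqref{eq:theta} and \eqref{eq:jacobi}, see \cite[Chapters 2 and 3]{BB}. Together they give
\begin{equation}
\label{eq:cusp}
F(\tfrac12, \tfrac12; 1; k^2)^2\, Dk = \theta_2^2\theta_3^2\theta_4^4 = 4\,\eta(2z)^4\eta(4z)^4.
\end{equation}

\subsection{Hypergeometric Series.}
We use the quadratic transformations of Gauss and Kummer \cite[Section 3.1]{AAR},
\begin{align}
\label{eq:quad1}
F(a, b; a-b+1; t) &= (1+t)^{-a} F\bigl(\tfrac{a}{2}, \tfrac{a+1}{2}; a-b+1; \tfrac{4t}{(1+t)^2}\bigr), \\
\label{eq:quad2}
F(2a, 2b; a+b+\tfrac12; u) &= F\bigl(a, b; a+b+\tfrac12; 4u(1-u)\bigr),
\end{align}
and Clausen's formula \cite{Clausen},
\begin{equation}
\label{eq:clausen}
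F(a, b; a+b+\tfrac12; v)^2 = {}_3F_2(2a, 2b, a+b;\, 2a+2b, a+b+\tfrac12;\, v).
\end{equation}
They combine to the following identity, which is well known from Ramanujan's series for $1/\pi$; see \cite[Chapter 5]{BB}.

\begin{lemma}
\label{lemma:quartic}
With $w = \dfrac{k(1-k^2)}{4(1+k^2)^2}$, we have
$$
(1+k^2)\, F(\tfrac12, \tfrac12; 1; k^2)^2 = \sum_{n \ge 0} \frac{(4n)!}{n!^4}\, w^{2n}.
$$
\end{lemma}

\begin{proof}
Put $u := 4k^2/(1+k^2)^2$, so that $4u(1-u) = 256w^2$. Apply \eqref{eq:quad1} with $a = b = \frac12$, and then \eqref{eq:quad2} and \eqref{eq:clausen} with $(a, b) = (\frac18, \frac38)$. The left side becomes
$$
F(\tfrac14, \tfrac34; 1; u)^2 = F(\tfrac18, \tfrac38; 1; 256w^2)^2 = {}_3F_2(\tfrac14, \tfrac34, \tfrac12; 1, 1; 256w^2).
$$
This is the right side, since $256^n (\frac14)_n (\frac12)_n (\frac34)_n = (4n)!/n!$.
\end{proof}

\section{Anti-Derivatives and Factorial Ratios.}
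\label{sec:proofs}

\subsection{The Form of Broadhurst and Zudilin.}
Since $k = 4x$, the series called $w$ in Theorem \ref{thm:formula} and in Lemma \ref{lemma:quartic} are the same. The key observation is that the numerator in \eqref{eq:phi} is also the numerator of
\begin{equation}
\label{eq:dw}
\frac{dw}{dk} = \frac{(1-3k^2)(1+k^2) - 4k^2(1-k^2)}{4(1+k^2)^3} = \frac{1 - 6k^2 + k^4}{4(1+k^2)^3}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Using \eqref{eq:cusp}, \eqref{eq:dw} and Lemma \ref{lemma:quartic} in turn, we obtain
\begin{align*}
\phi &= F(\tfrac12, \tfrac12; 1; k^2)^2\, \frac{1 - 6k^2 + k^4}{4(1+k^2)^2}\, Dk \\
&= (1+k^2)\, F(\tfrac12, \tfrac12; 1; k^2)^2\, Dw
= \sum_{n \ge 0} \frac{(4n)!}{n!^4}\, w^{2n}\, Dw.
\end{align*}
Now
$$
\frac{(4n)!}{n!^4} = \binom{2n}{n}^2\binom{4n}{2n} = (2n+1)\binom{2n}{n}^2 C_{2n}.
$$
Thus $D$ sends both sides of \eqref{eq:formula} to $\phi$. Neither side has a constant term, so they are equal.
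\end{proof}

This completes the proof of Theorem \ref{thm:main} as well.

\subsection{Two Forms of Level One.}
Here the integrality of the Catalan numbers is replaced by the next lemma, which we prove by the standard method of Chebyshev and Landau. Put $A_m := (6m)!/((3m)!\, m!^3)$.

\begin{lemma}
\label{lemma:ratio}
For all integers $l, m \ge 0$, the number $\binom{2l}{l} A_m$ is an integer multiple of $l+m+1$.
\end{lemma}

\begin{proof}
By Legendre's formula, the exponent of a prime $p$ in $\binom{2l}{l} A_m$ is
$$
\sum_{P = p, p^2, \dots} \left( \left\lfloor \frac{2l_P}{P} \right\rfloor + \left\lfloor \frac{6m_P}{P} \right\rfloor - \left\lfloor \frac{3m_P}{P} \right\rfloor \right),
$$
where $l_P, m_P \in \{0, \dots, P-1\}$ are the residues of $l, m$ modulo $P$. Every term is non-negative, so it suffices to show that the terms with $P \mid l+m+1$ are positive. For such $P$ we have $l_P + m_P = P-1$. If $2l_P \ge P$, then $\lfloor 2l_P/P \rfloor = 1$. Otherwise $m_P \ge (P-1)/2 \ge P/4$, and
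$\lfloor 6m_P/P \rfloor - \lfloor 3m_P/P \rfloor = \lfloor 3m_P/P + \frac12 \rfloor \ge 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:level1}]
Let $s := \Delta/E_4^3 \in q\Zb[[q]]$ be the reciprocal of the $j$-invariant. We have the classical formulas (see \cite[Section 5]{Zagier})
$$
1 - 1728s = \frac{E_6^2}{E_4^3}, \qquad Ds = \frac{E_6}{E_4}\, s, \qquad E_4^{1/4} = F(\tfrac1{12}, \tfrac5{12}; 1; 1728s).
$$
The first two give
$$
\frac{\Delta}{E_4^2} = \frac{E_4^{1/2}\, Ds}{(1 - 1728s)^{1/2}}, \qquad
\frac{E_4\Delta}{E_6^2} = \frac{E_4^{1/2}\, Ds}{(1 - 1728s)^{3/2}}.
$$
The third, with \eqref{eq:clausen}, gives
$$
E_4^{1/2} = {}_3F_2(\tfrac16, \tfrac56, \tfrac12; 1, 1; 1728s) = \sum_{m \ge 0} A_m s^m.
$$
Expanding the powers of $1 - 1728s$ by the binomial theorem, we find
\begin{align*}
\frac{\Delta}{E_4^2} &= D \sum_{l, m \ge 0} 432^l\, \frac{\binom{2l}{l} A_m}{l+m+1}\, s^{l+m+1}, \\
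\frac{E_4\Delta}{E_6^2} &= D \sum_{l, m \ge 0} 432^l (2l+1)\, \frac{\binom{2l}{l} A_m}{l+m+1}\, s^{l+m+1}.
\end{align*}
Both sums lie in $\Zb[[q]]$ by Lemma \ref{lemma:ratio}.
\end{proof}

\subsection{Numerical Data.}
To illustrate Theorem \ref{thm:formula}, we list the expansions
\begin{align*}
x &= q - 4q^3 + 14q^5 - 40q^7 + O(q^9), \\
w &= q - 52q^3 + 1870q^5 - 58632q^7 + O(q^9).
\end{align*}
The right side of \eqref{eq:formula} begins
$$
w + 8w^3 + 504w^5 + 52800w^7 + \cdots = q - 44q^3 + 1126q^5 - 27096q^7 + O(q^9),
$$
and applying $D$ returns the coefficients displayed in \eqref{eq:phi}.

\end{document}
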